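\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Number of phases in the Whitham equations]
{On the number of phases in the Whitham equations with non-monotone initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the Whitham equations of the Korteweg--de Vries equation, with bounded analytic data that need not be monotone. We show that the number of phases is finite everywhere, and we bound it in terms of the decreasing parts of the data. If there is one decreasing part and its inverse satisfies $f'''<0$, then the one-phase solution is smooth for all times after breaking. For hump-like data, Tian proved this in 1994 up to a short time after the two sides of the hump begin to interact. For periodic data such as the cosine, the number of phases grows linearly in time.
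\end{abstract}

\maketitle

\section{Introduction}

Since the experiment of Zabusky and Kruskal \cite{ZK}, the Korteweg--de Vries equation
\begin{equation}\label{kdv}
u_t+6uu_x+\varepsilon^2u_{xxx}=0,\qquad u(x,0)=u_0(x),
\end{equation}
has been the model problem for the oscillations that weak dispersion creates when a wave breaks. For small $\varepsilon$ the solution first follows the Hopf equation $u_t+6uu_x=0$. Later it looks locally like a quasi-periodic solution with some number $g$ of \emph{phases}, labelled by a set
\begin{equation}\label{E}
E=(-\infty,\beta_{2g+1}]\cup[\beta_{2g},\beta_{2g-1}]\cup\dots\cup[\beta_2,\beta_1],
\quad \beta_1>\dots>\beta_{2g+1}.
\end{equation}
Two Abelian integrals $p$ and $q$ are attached to $E$. They are holomorphic in the upper half-plane $\HH$ and continuous up to $\R$. Their real parts vanish on $E$, their imaginary parts are locally constant on $\R\setminus E$, and
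\[
p=z^{1/2}+O(|z|^{-1/2}),\qquad q=4z^{3/2}+O(|z|^{-1/2}).
\]
The slow variation of $E$ obeys the \emph{Whitham equations} \cite{W,FFM}
\begin{equation}\label{ffm}
\p_tp+\p_xq=0.
\end{equation}
Where the $\beta_i$ are smooth, these read
\begin{equation}\label{diag}
\p_t\beta_i+v_i\,\p_x\beta_i=0,\qquad v_i=(q'/p')(\beta_i).
\end{equation}
For $g=0$ this is the Hopf equation. The Cauchy problem, first studied by Gurevich and Pitaevskii \cite{GP}, starts from $E=(-\infty,u_0(x)]$. Its main difficulty is that $g=g(x,t)$ is one of the unknowns: a solution of \eqref{diag} may break in turn and create a new phase \cite{GT}.

Much is known when $u_0$ is decreasing, with inverse $f$. Tian \cite{T1} proved that if $f'''<0$, then a one-phase solution exists for all times after breaking. Grava \cite{G} proved that $f^{(2N+1)}<0$ implies $g\le N$.

A localized wave is never monotone, however. For a single hump whose decreasing side satisfies $f'''<0$, Tian \cite{T2} constructed the one-phase solution up to a short time after the oscillations reach the increasing side; see also \cite[Section 2.1]{GK}. To our knowledge it has remained open whether this solution persists for all times, even for the example $u_0=-\sech^2x$ computed in \cite{GK}. El, Krylov and Venakides \cite{EKV} gave local solutions for non-monotone data, together with inequalities that determine $g$ by trial and error. In this paper we prove that the one-phase solution does persist for analytic data, and we extend Grava's bound to non-monotone data.

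\medskip

We need some definitions. A \emph{front} of $u_0$ is a maximal open interval on which $u_0$ decreases. Throughout, $u_0$ is bounded, real analytic and nonconstant, and $u_0'<0$ on each front. The last condition holds whenever the critical points are nondegenerate. By Galilean invariance we may assume that $\inf u_0=0$, and we put $M=\sup u_0$.

Let $(a,b)$ be a front, let $(u_-,u_+)$ be its image and let $f:(u_-,u_+)\to(a,b)$ be the inverse of $u_0$. The front has \emph{type} $N\ge1$ if
\[
f^{(2N+1)}<0\ \text{ on }(u_-,u_+)\qquad\text{and}\qquad u_0\ge u_-\ \text{ on }(a,\infty).
\]
The second condition is automatic if there is only one front, or one per period.

The solution of \eqref{ffm} is selected as in Lax--Levermore theory. Put
\[
S_0(z,s)=\int_0^s\sqrt{z-u_0(\sigma)}\,d\sigma,\qquad z\in\HH,\ s\in\R.
\]
Primes on holomorphic functions denote derivatives in $z$. For real $\la$ let
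\begin{align*}
A(\la,s)&=\Re S_0(\la,s)=\int_0^s(\la-u_0)_+^{1/2}d\sigma,\\
B(\la,s)&=-\Im S_0'(\la,s)=\frac12\int_0^s(u_0-\la)_+^{-1/2}d\sigma,
\end{align*}
where $v_+^{\pm1/2}=0$ for $v\le0$. Let $\cA$ be the class of holomorphic functions in $\HH$ whose derivative lies in the Hardy space $H^1$ of every half-disc $\{|z|<R\}\cap\HH$. They are continuous up to $\R$ and locally absolutely continuous there. Given $x\in\R$ and $t\ge0$, we look for $S\in\cA$ and $y:\R\to\R$ such that
\begin{equation}\label{P}
\begin{gathered}
S(z)=xz^{1/2}-4tz^{3/2}+O(|z|^{-1/2})\quad\text{as }z\to\infty,\\
\Re S(\la)=A(\la,y(\la)),\quad -\Im S'(\la)=B(\la,y(\la))\quad\text{for a.e. }\la\in\R.
\end{gathered}
\end{equation}
For a single hump these are the variational conditions of \cite{LL,V1,DVZ}; see Section~\ref{sec-ex}. Related formulations appear in \cite{V2,D,EKV}.

Our first result says that \eqref{P} gives a global solution of the Whitham equations.

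\begin{thmx}\label{thA}
\begin{enumerate}
\item[(a)] For all $x\in\R$ and $t\ge0$, problem \eqref{P} has exactly one solution, up to changing $y$ on a null set. The function $y$ can be taken continuous and nonincreasing.
\item[(b)] The closure $E(x,t)$ of $\{\la:u_0(y(\la))>\la\}$ has the form \eqref{E}, with $g(x,t)<\infty$. It is continuous in $(x,t)$ for the measure of the symmetric difference, and $E(x,0)=(-\infty,u_0(x)]$.
\item[(c)] For $z\in\HH$, $S$ is $C^1$ in $(x,t)$, with $\p_xS=p$ and $\p_tS=-q$. Hence \eqref{ffm} holds in the sense of distributions in the whole half-plane $t>0$.
\end{enumerate}
\end{thmx}

The next theorem bounds the number of phases by adding the contributions of the fronts. It places no condition on the shape of the increasing parts.

\begin{thmx}\label{thB}
Suppose that the fronts which meet $[x-18Mt,\,x+12Mt]$ have types $N_1,\dots,N_n$. Then $g(x,t)\le N_1+\dots+N_n$.
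\end{thmx}

For one front of type $1$ we obtain the solution of Tian's problem for all times.

\begin{thmx}\label{thC}
Suppose that $u_0$ has exactly one front and that $f'''<0$. Put $t_c=1/\max(-6u_0')$. Then $g\le1$ everywhere, and $g=1$ exactly on an open set of the form
\[
\Omega=\{(x,t):t>t_c,\ x_-(t)<x<x_+(t)\},\qquad -\infty<x_-(t)<x_+(t)<\infty .
\]
\begin{enumerate}
\item[(a)] Outside $\Omega$ we have $E=(-\infty,u]$, where $u$ is given by the Hopf characteristics: $u=u_0(s)$ and $x=s+6tu_0(s)$.
\item[(b)] In $\Omega$ the functions $\beta_1>\beta_2>\beta_3$ are $C^\infty$ and satisfy \eqref{diag}.
\item[(c)] At the edge $x=x_+(t)$ we have $\beta_1-\beta_2\to0$ and $\beta_3\to u$. At the edge $x=x_-(t)$ we have $\beta_2-\beta_3\to0$ and $\beta_1\to u$.
\end{enumerate}
\end{thmx}

Theorem~\ref{thC} applies to $\pm\sech^2x$ and $\pm e^{-x^2}$. The last theorem applies to the cosine of \cite{ZK}. It shows that the growth in time allowed by Theorem~\ref{thB} does occur.

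\begin{thmx}\label{thD}
Suppose that $u_0$ has period $L$, with one front in each period, and that $f'''<0$. Then
\[
\frac{4Mt}{L}-2\le g(x,t)\le\frac{30Mt}{L}+2 .
\]
Moreover, $g(x,t)/t$ converges to a constant as $t\to\infty$, uniformly in $x$.
\end{thmx}

The $\beta_i$ are the heights at which the monotone curve $\la\mapsto(y(\la),\la)$ crosses the graph of $u_0$. We show that the crossings on a front are zeros of an analytic function, using the squaring device of \cite{DKM,K}. To count them we integrate $S'$ against a kernel whose argument follows the set $E$. The front contributes an average of $f^{(2N+1)}$, through an Abel transform, as in \cite{T1,G}. The new point is that the monotonicity of $y$ gives the contribution of all the rest of the data the same sign.

Sections \ref{sec-A}--\ref{sec-D} contain the proofs of the four theorems, in order. Section~\ref{sec-ex} checks the examples and explains the scope of the results.

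\section{Proof of Theorem A}\label{sec-A}

We use standard facts on Hardy spaces \cite{Ko}. We write $H^{2+}$ for the functions that are locally in $H^r$ for some $r>2$, and $H^{2-}$ for those locally in $H^r$ for all $r<2$. A product of one function of each kind is locally in $H^1$. A function locally in $H^1$ that is real on an interval extends holomorphically across it.

Up to Lemma~\ref{dod} we allow $u_0$ to be any continuous, piecewise analytic, nowhere locally constant function with values in $[0,M]$, and we count its break points as critical. On a compact interval $I$ the critical points have finite order, so the image of Lebesgue measure under $u_0$ has a density in $L^{r_0}$ for some $r_0>1$. By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{Lr}
\la\mapsto\int_I|\la-u_0(\sigma)|^{-1/2}d\sigma\quad\text{is in $L^r$ for some }r>2 .
\end{equation}
In particular $S_0'(\cdot,s)\in H^{2+}$. If $\la$ is not a critical value, then $A(\la,s)$ and $B(\la,s)$ are nondecreasing in $s$, and their sum is strictly increasing.

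For $W=\Re T$ with $T\in\cA$, we write $\p W=-\Im T'$ for the inner normal derivative on $\R$.

\begin{lemma}\label{mp}
Let $W=\Re T$ with $T\in\cA$.
\begin{enumerate}
\item[(a)] Suppose that $\p W\ge0$ a.e.\ on $\{\la\in\R:W(\la)>0\}$. Then $\{z\in\HH:W>\delta\}$ has no bounded component for any $\delta\ge0$. In particular, $W\le0$ if $W\to0$ at infinity.
\item[(b)] There are no $\la_0\in\R$ and $c>0$ such that, a.e.\ near $\la_0$, we have $W\ge0$, $\p W\ge c$ to the left of $\la_0$ and $W\le0$, $\p W\le-c$ to the right.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $W$ by $W(\bar z)=W(z)$. Its Laplacian is the measure $2\,\p W\,d\la$ on $\R$. In (a), $W$ is therefore subharmonic where it is positive, and the maximum principle applies.

For (b) take $\la_0=0$. The function $\chi=\Re(z\log(-iz))$ vanishes on the imaginary axis. On the positive axis, $\chi=\la\log\la$ and $\p\chi=\pi/2$. Thus the even extension of
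\[
W(-\bar z)-W(z)-\tfrac{4c}{\pi}\chi(z)
\]
is bounded and subharmonic in a half-disc $\{|z|<\delta,\ \Re z>0\}$, and it vanishes on the diameter. Hence it is at most $C\la$ for small $\la>0$. But it is at least $-\frac{4c}\pi\la\log\la$ there, a contradiction.
\end{proof}

For $\rho\in L^1(0,M)$ put
\[
\cG\rho(z)=\frac1\pi\int_0^M\rho(\mu)\log\frac{\sqrt z+\sqrt\mu}{\sqrt z-\sqrt\mu}\,d\mu .
\]
Its real part vanishes for $\la<0$ and is given by a positive symmetric kernel for $\la>0$. Also $\Im(\cG\rho)'=\rho$ on $(0,M)$. A solution $S$ of \eqref{P} is imaginary on $(-\infty,0)$ and real on $(M,\infty)$. Reflection and Liouville's theorem in the variable $\sqrt z$ give
\begin{equation}\label{rep}
S=xz^{1/2}-4tz^{3/2}-\cG\rho,\qquad\rho(\la)=B(\la,y(\la)).
\end{equation}
For $t=0$, the pair $S=S_0(\cdot,x)$, $y\equiv x$ is a solution. We shall often use
\[
W_s=\Re\big(S-S_0(\cdot,s)\big).
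\]
For a.e.\ $\la$ and all $s$, both $W_s(\la)$ and $\p W_s(\la)$ are zero or have the sign of $y(\la)-s$. They vanish together only if $y(\la)=s$.

\begin{lemma}\label{mono}
Problem \eqref{P} has at most one solution. After a change on a null set, $y$ is nonincreasing and continuous. Moreover $S'\in H^{2+}$, and
\begin{equation}\label{bv}
S'(\la)=S_0'(\la,y(\la))+y'(\la)\big(\la-u_0(y(\la))\big)_+^{1/2}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{mp}(a), applied to the difference of two solutions. So we may assume $t>0$.

Discard the critical values and the null set where \eqref{P} fails or $S'$ has no vertical limit. Suppose that two remaining points $\la_1<\la_2$ satisfy $y(\la_1)<s<y(\la_2)$. Then $W_s<0$ on a short vertical segment above $\la_1$, and $W_s>0$ on one above $\la_2$. By Lemma~\ref{mp}(a), these segments continue to arcs in $\HH$ that go arbitrarily far, along which $W_s$ keeps its sign.

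Near infinity, \eqref{rep} gives $S-S_0(\cdot,s)=-4t\zeta^3$, where $\zeta\sim\sqrt z$ is an odd holomorphic function of $\sqrt z$ with real coefficients. So the curve $|\zeta|=R$ in $\HH$ has two parts. On the part next to the positive axis $W_s<0$, and on the other $W_s>0$. The two arcs must therefore cross before they reach this curve, which is impossible. Hence $y$ is nonincreasing.

Suppose that $y$ jumps at $\la_0$. Since $\Re S$ is continuous, $u_0\ge\la_0$ on the interval of the jump. Choose $s$ inside it with $u_0(s)>\la_0$. Then $W_s$ contradicts Lemma~\ref{mp}(b).

As $y$ is locally bounded, \eqref{Lr} and the theorem of M.~Riesz give $S'\in H^{2+}$. Finally, $A$ is $C^1$ away from the critical values, so the chain rule gives \eqref{bv}.
\end{proof}

From now on we write
\[
d(\la)=u_0(y(\la))-\la,\qquad Z=\{\la:d(\la)=0\}\subset[0,M].
\]

Let $X\subset\R$ be measurable and bounded above, with $(-\infty,\alpha)\subset X$. Define
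\[
k_X(z)=(z-\alpha)^{-1/2}\exp\Big(\frac12\int_{X\cap(\alpha,\infty)}\frac{d\la}{z-\la}\Big).
\]
Then $-\pi/2\le\arg k_X\le0$ in $\HH$. Almost everywhere on $\R$, $k_X=-i|k_X|$ on $X$ and $k_X>0$ off $X$. The square $k_X^2$ maps $\HH$ into the lower half-plane and behaves like $1/z$ at infinity, so it is the Cauchy transform of a probability measure. By the theorems of Kolmogorov and Smirnov, $k_X\in H^{2-}$, and its local $L^r$ norms, $r<2$, are bounded independently of $X$.

\begin{lemma}\label{dod}
We have $y(\mu)\ge x-(12\mu+6M)t$ for $\mu\ge M$, and $y(\mu)\le x+12(M-\mu)t$ for $\mu\le0$. In particular $y([0,M])\subset[x-18Mt,\,x+12Mt]$.
\end{lemma}

\begin{proof}
Let $X=\{d\ge0\}$ and $h=k_X\,(S'-S_0'(\cdot,s))$. By \eqref{bv},
\[
\Im h(\la)=\int_s^{y(\la)}\Im\frac{k_X(\la)}{2\sqrt{\la-u_0(\sigma)}}\,d\sigma .
\]
The integrand is nonpositive, and it vanishes for $\la\notin[0,M]$. Expanding $h$ at infinity, we get
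\[
h(z)=-6t+\int_0^M\frac{\nu(\la)\,d\la}{z-\la},\qquad \int_0^M\nu\,d\la=\frac{x-s}2-3t\,\big|X\cap[0,M]\big| ,
\]
where $\nu=-\Im h/\pi$ is zero or has the sign of $y(\la)-s$.

Take $s=y(\mu)$. For a.e.\ $\mu>M$ we have $\nu\ge0$ and, by \eqref{bv}, $h(\mu)\le0$. Hence $\int\nu\le6t\mu$. For a.e.\ $\mu<0$ we have $\nu\le0$ and $h(\mu)=0$. Hence $\int|\nu|\le6t(M-\mu)$. Both bounds follow.
\end{proof}

\begin{proposition}\label{exist}
Problem \eqref{P} has a solution.
\end{proposition}

\begin{proof}
Choose $R>|x|+18Mt$ with $u_0(\pm R)>0$. For the moment, replace $u_0(s)$ by $u_0(\pm R)e^{R-|s|}$ for $\pm s>R$. Then $B_\pm(\la)=B(\la,\pm\infty)$ is the sum of a function in $L^r(0,M)$, $r>2$, and a term $O(\la^{-1/2})$.

For a.e.\ $\la\in(0,M)$, the curve $\{(B(\la,s),A(\la,s)):s\in\R\}$ is a maximal monotone graph through the origin. It is thus the subdifferential of a closed convex function $\Theta(\la,\cdot)\ge0$ on $[B_-(\la),B_+(\la)]$ with $\Theta(\la,0)=0$. Minimize
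\[
\int_0^M\Big(\tfrac12\rho\,\Re\cG\rho-(x\la^{1/2}-4t\la^{3/2})\rho+\Theta(\la,\rho)\Big)d\la
\]
over the weakly compact set $\{B_-\le\rho\le B_+\}\subset L^{3/2}(0,M)$. The operator $\Re\cG$ has a logarithmic kernel, so it is compact from $L^{3/2}$ to $C[0,M]$. The last term is convex and lower semicontinuous. Hence a minimizer $\rho$ exists.

Put $S=xz^{1/2}-4tz^{3/2}-\cG\rho$. Then $S\in\cA$, because $\sqrt z\,(\cG\rho)'$ is a constant multiple of the Cauchy transform of $\sqrt\mu\,\rho\in L^r$. By the first variation and convexity, $\rho$ minimizes $\int(\Theta(\la,\rho)-\rho\Re S)\,d\la$ with $S$ fixed. So it minimizes the integrand a.e., which means that $(\rho,\Re S)$ lies on the above curve. This is \eqref{P} on $(0,M)$. Outside $[0,M]$ one can always solve \eqref{P} for $y$, since $A(\la,\cdot)$ is onto $\R$ for $\la>M$ and $B(\la,\cdot)$ is onto $\R$ for $\la<0$.

By Lemma~\ref{dod}, $y([0,M])\subset(-R,R)$. So $S$ also solves the problem for the original $u_0$, once $y$ is redefined outside $[0,M]$.
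\end{proof}

\begin{lemma}\label{lip}
Let $S$ and $S^*$ be the solutions at $(x,t)$ and $(x+\xi,t+\tau)$. Put
\begin{gather*}
W=\Re(S^*-S),\qquad\phi=\Re\big(\sqrt z-\sqrt{z-M}\big),\\
H=\Re\big((\xi-\tau(4z+2M))\sqrt{z-M}\big).
\end{gather*}
Then $|W-H|\le(|\xi|+6M|\tau|)\,\phi$ in $\HH$. Moreover, $y$ is jointly continuous in $(\la,x,t)$.
\end{lemma}

\begin{proof}
Let $C=|\xi|+6M|\tau|$. The function $\pm(W-H)-C\phi$ tends to zero at infinity. It vanishes for $\la\le0$, and its normal derivative vanishes for $\la>M$. On $(0,M)$ we have $H=0$, $\phi>0$ and $|\p H|\le-C\,\p\phi$. Where the function is positive on $(0,M)$, we have $\pm W>0$, and so $\pm\p W\ge0$. Lemma~\ref{mp}(a) gives the estimate.

Let $(x_n,t_n)\to(x,t)$. By Lemma~\ref{dod} and Helly's theorem, every subsequence of the $y_n$ has a further subsequence with a pointwise limit $\bar y$. The functions $\Re S_n$ converge locally uniformly to $\Re S$, so the Laplacians of their even extensions converge as well. Thus $A(\la,\bar y)=A(\la,y)$ and $B(\la,\bar y)=B(\la,y)$ a.e., and $\bar y=y$. The convergence is locally uniform, because the functions are monotone and $y$ is continuous.
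\end{proof}

We now study the zeros of $d$ that come from a given front $(a,b)$. They lie in the open interval
\[
J=\{\la\in(u_-,u_+):y(\la)\in(a,b)\}.
\]
For $c\in(u_-,u_+)$ put
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(z)=\int_c^z\frac{f'(v)\,dv}{2\sqrt{z-v}}=\sqrt{z-c}\int_0^1f'\big(z-\theta^2(z-c)\big)d\theta,\\
D=S'-S_0'(\cdot,f(c)),\qquad\Psi=D-\Phi,\qquad Q=\Psi^2 .
\end{gathered}
\end{equation}
These functions are holomorphic in $\HH$ near $(u_-,u_+)$. On that interval $\Psi(\la)=S'(\la)-S_0'(\la,f(\la))$, so $\Psi$ does not depend on $c$.

\begin{lemma}\label{local}
The function $Q$ extends holomorphically across $J$, is real on $J$, and vanishes on $Z\cap J$. On $J$ the following hold.
\begin{enumerate}
\item[(a)] $\Im\Psi>0$ where $d>0$, and $\Im\Psi=0$ elsewhere.
\item[(b)] $\Re\Psi=V'$, where $V>0$ where $d<0$, and $V=0$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
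By \eqref{P}, almost everywhere on $J$,
\[
\Im\Psi=\frac12\int_{y(\la)}^{f(\la)}(u_0-\la)_+^{-1/2}d\sigma,\qquad
\Re\Psi=V',\quad V=\int_{f(\la)}^{y(\la)}(\la-u_0)_+^{1/2}d\sigma .
\]
Since $d$ has the sign of $f-y$ on $J$, this gives (a) and (b) almost everywhere. So $Q$ is real a.e.\ and locally in $H^1$, and it extends. Then $\Psi$ is continuous up to $J$, and the formulas hold everywhere. At a point of $Z\cap J$ we have $\Im\Psi=0$ and $V$ has a minimum, so $\Psi=0$.
\end{proof}

\begin{proposition}\label{finite}
The set $Z$ is finite.
\end{proposition}

\begin{proof}
Let $\la_0$ be a limit of points $\la_n\in Z\setminus\{\la_0\}$, and put $s=y(\la_0)$. We claim that $s$ lies in a front. If $u_0$ increases near $s$, then $d$ is strictly decreasing near $\la_0$, which is impossible. Suppose that $s$ is a local extremum, and put $\delta_n=|\la_n-\la_0|$. Since $\la_n=u_0(y(\la_n))$ and $u_0'(s)=0$, we have $|y(\la_n)-s|\ge c_0\sqrt{\delta_n}$ for some $c_0>0$.

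If $s$ is a maximum, then $\la_n<\la_0$. Just to the right of $\la_0$ we have $\p W_s=0$, and to the left $\p W_s\ge0$. On $(\la_0-2\delta_n,\la_0-\delta_n)$ we have $\p W_s\ge(y(\la_n)-s)/(2\sqrt{2\delta_n})\ge c_0/3$. Therefore, as $\la\downarrow\la_0$,
\[
W_s'(\la)=\frac1\pi\int_{\la_0-1}^{\la_0}\frac{\p W_s(\mu)}{\la-\mu}\,d\mu+O(1)\to+\infty .
\]
This is impossible, because $W_s(\la_0)=0$ and $W_s\le0$ to the right of $\la_0$.

If $s$ is a minimum, then $\la_n>\la_0$. Just to the left of $\la_0$ we have $W_s=0$, and to the right $W_s\le0$. On $(\la_0+2\delta_n,\la_0+3\delta_n)$ we have $W_s\le-(s-y(\la_n))\sqrt{\delta_n}\le-c_0\delta_n$. Therefore, as $\la\uparrow\la_0$,
\[
\p W_s(\la)=\frac1\pi\int_{\la_0}^{\la_0+1}\frac{W_s(\mu)}{(\mu-\la)^2}\,d\mu+O(1)\to-\infty .
\]
This is impossible, because $\p W_s\ge0$ to the left of $\la_0$. The claim is proved.

Thus $\la_0$ lies in the interval $J$ of some front, and $Q\equiv0$ there. By Lemma~\ref{local}, $d\equiv0$ on $J$. An endpoint of $J$ is then an accumulation point of $Z$ which $y$ maps to an endpoint of the front. This contradicts the claim.
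\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Statement (a) is Lemma~\ref{mono} and Proposition~\ref{exist}. Statement (b) follows from Proposition~\ref{finite} and the joint continuity of $d$.

For (c), let both points in Lemma~\ref{lip} tend to a fixed point $(x,t)$, and put $\Delta=|\xi|+|\tau|$. Along a subsequence, $(\xi,\tau)/\Delta\to(\xi_0,\tau_0)$, and $W/\Delta$ tends to a harmonic function $W^0$. Near a point where $d>0$, we eventually have $W=0$ on $\R$, since both functions $y$ take values in an interval where $u_0>\la$. Likewise $\p W=0$ near a point where $d<0$. By reflection, $W^0$ inherits these properties.

Consider the even extension of $W^0-\Re(\xi_0p-\tau_0q)$. By Lemma~\ref{lip} it is bounded and tends to zero at infinity. It is harmonic off $E\cup Z$ and vanishes on $E\setminus Z$. As $Z$ is finite, it is identically zero. The functions $S^*-S$, $p$ and $q$ are real on $(M,\infty)$, so it follows that $(S^*-S)/\Delta\to\xi_0p-\tau_0q$. Hence $S$ is strictly differentiable at every $(x,t)$, with the stated derivatives, and so it is $C^1$.
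\end{proof}

\section{Proof of Theorem B}\label{sec-B}

Fix $(x,t)$ and a front of type $N$. The next proposition is the main step of the paper.

\begin{proposition}\label{key}
There is no monic polynomial $\Pi$ of degree $4N+2$, with all its roots in $J$, that has the following property. If $c\le c'$ are its smallest and largest roots, then $Q/\Pi\ge0$ on $(c,c')$, and $Q/\Pi$ is holomorphic on $[c,c']$, except possibly for a simple pole at $c'$ when $c'>c$.
\end{proposition}

\begin{proof}
Suppose that $\Pi$ exists, and use this $c$ in \eqref{Phi}. For $0<\delta<c-u_-$ put
\[
X=(-\infty,u_-+\delta)\cup\{\la<c:d(\la)\ge0\},\qquad K=k_X\,\Pi^{-1/2},
\]
where $\Pi^{1/2}>0$ on $(c',\infty)$. Then $\Pi^{1/2}<0$ on $(-\infty,c)$, so
\[
K=|K|\ \text{on }(c',\infty),\quad K=i|K|\ \text{on }X,\quad K=-|K|\ \text{on }(-\infty,c)\setminus X .
\]

The function $KD$ is $O(|z|^{-2N-1})$ at infinity and locally in $H^1$ away from $[c,c']$. The function $K\Psi$ is locally in $H^1$ along $(u_-,u_+)$. Indeed, $\Psi\Pi^{-1/2}$ is bounded near $[c,c']$, apart from a possible inverse square root at $c'>c$, where $k_X$ is holomorphic.

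Let $\Gamma$ be an arc in $\HH$, close to the real axis, from a point of $(u_-,u_-+\delta)$ to a point of $(c',u_+)$. Put $j=\Im(K\Psi)$ on $(u_-,u_+)$ and $j=\Im(KD)$ elsewhere. The function $\Phi$ is imaginary to the left of $c$ and real to the right. So the two expressions for $j$ agree on $X\cap(u_-,u_+)$ and on $(c',u_+)$. Apply Cauchy's theorem to $KD$ above $\Gamma$ and to $K\Psi$ below $\Gamma$. This gives
\begin{equation}\label{identity}
\int_\R j\,d\la+\Im\int_\Gamma K\Phi\,dz=0 .
\end{equation}
We show that the left side is positive for small $\delta$.

\emph{The first term.} Since $y$ is nonincreasing, $y(\la)<b$ for $\la>c'$ and $y(\la)>a$ for $\la<c$. There are four cases.
\begin{enumerate}
\item If $\la>c'$, then $j=|K|\,\big(B(\la,f(c))-B(\la,y(\la))\big)$. This is nonnegative, because $u_0<\la$ on $[f(c),b)$.
\item If $c<\la<c'$, then $j=0$, because $k_X>0$ and $Q/\Pi\ge0$.
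\item If $\la<c$ and $d(\la)\ge0$, then by \eqref{bv}
\[
j=|K|\Re D=\frac{|K|}2\int_{f(c)}^{y(\la)}(\la-u_0)_+^{-1/2}d\sigma .
\]
This is nonnegative, because $u_0>\la$ on $(a,f(c)]$. The case includes all $\la\le u_-$, since $u_0\ge u_-$ on $(a,\infty)$.
\item If $u_-+\delta<\la<c$ and $d(\la)<0$, then $y(\la)>f(\la)$. Hence
\[
j=|K|\,\big(B(\la,y(\la))-B(\la,f(\la))\big)\ge0 .
\]
\end{enumerate}
Only a part of $(u_-,u_-+\delta)$ remains, and there $|j|\le|KD|$. By H\"older's inequality and the uniform bounds for $k_X$, its contribution tends to zero with $\delta$. So $\liminf_{\delta\to0}\int j\,d\la\ge0$.

\emph{The second term.} Let $w$ lie between the endpoints of $\Gamma$. On the real axis, $(\la-w)^{-1/2}\Phi(\la)$ is real except between $c$ and $w$. Collapsing $\Gamma$ onto the axis and using Fubini's theorem, we get Abel's inversion formula
\[
\Im\int_\Gamma(z-w)^{-1/2}\Phi(z)\,dz=-\frac\pi2\big(f(w)-f(c)\big).
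\]
Differentiating $2N+1$ times in $w$ gives, with a constant $C_N>0$,
\begin{equation}\label{abel}
\Im\int_\Gamma(z-w)^{-2N-3/2}\Phi(z)\,dz=-C_N\,f^{(2N+1)}(w)>0 .
\end{equation}

The function $k_X(z)(z-c')^{-1/2}$ maps $\HH$ into the lower half-plane and behaves like $1/z$ at infinity. It is holomorphic and real on $\R\setminus[u_-+\delta,c']$. So it equals $\int(z-w_0)^{-1}dm(w_0)$ for a probability measure $m$ on $[u_-+\delta,c']$. Let $w_1,\dots,w_{4N+1}$ be the roots of $\Pi(z)/(z-c')$. The Dirichlet average formula \cite{C} states that
\[
(z-w_0)^{-1}\prod_{i=1}^{4N+1}(z-w_i)^{-1/2}
=\int\Big(z-\sum_{i=0}^{4N+1}\theta_iw_i\Big)^{-2N-3/2}dP(\theta),
\]
where $P$ is the Dirichlet distribution on the simplex with parameters $(1,\frac12,\dots,\frac12)$. Therefore
\[
K(z)=\int(z-w)^{-2N-3/2}d\kappa(w)
\]
for a probability measure $\kappa$ on $[u_-+\delta,c']$. This measure gives mass at least $P(\theta_0\le\frac12)$ to the fixed interval $[\frac12(u_-+c),c']$. By \eqref{abel}, the second term of \eqref{identity} is bounded below by a positive constant independent of $\delta$. This is a contradiction.
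\end{proof}

\begin{lemma}\label{count}
If $c'\in J$ and $d(c')>0$, then $Q$ has at most $4N$ zeros in $J\cap(-\infty,c')$, counted with multiplicity.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, $Q(c')<0$. If there are more zeros, let the roots of $\Pi$ be $c'$ and the $4N+1$ nearest zeros to its left. Then $Q/\Pi$ is positive just to the left of $c'$ and has no zero in $(c,c')$. This contradicts Proposition~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $\beta$ be one of $\beta_2,\beta_4,\dots,\beta_{2g}$. Then $u_0(y(\la))<\beta$ for $\la$ slightly below $\beta$, and $u_0(y(\la))>\beta$ for $\la$ slightly above. Since $y$ is nonincreasing, $u_0$ decreases on both sides of $y(\beta)$. So $y(\beta)$ lies in a front, and $\beta$ lies in its interval $J$. By Lemma~\ref{dod}, this front meets $[x-18Mt,x+12Mt]$.

It remains to see that a front of type $N$ receives at most $N$ of these points. Suppose it receives $N+1$. Just to the right of each of them choose a point of $J$ with $d>0$. At the chosen points $\Psi\in i\R_+$. The argument of $\Psi$ changes by $m\pi/2$ across a zero of $Q$ of order $m$, and is locally constant elsewhere. So the number of zeros between two consecutive chosen points is a multiple of $4$. It is positive, because a point of $Z$ lies between them. Counting also the smallest $\beta$, we find at least $4N+1$ zeros to the left of the last chosen point. This contradicts Lemma~\ref{count}.
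\end{proof}

\section{Proof of Theorem C}\label{sec-C}

Assume the hypotheses of Theorem~\ref{thC}. By Theorem~\ref{thB}, $g\le1$, so $d$ changes sign once or three times. Since $d$ is jointly continuous, $\Omega=\{g=1\}$ is open and the $\beta_i$ are continuous on it.

\begin{lemma}\label{odd}
Suppose that $d\ge0$ on $(\la_1,\beta]$ and $d\le0$ on $[\beta,\la_2)$, and put $s=y(\beta)$. Then
\[
\psi(z)=\frac{S'(z)-S_0'(z,s)}{\sqrt{z-\beta}}
\]
extends holomorphically across $(\la_1,\la_2)$ and is real there. Moreover $\psi(\beta)\le0$.
\end{lemma}

\begin{proof}
Every point between $s$ and $y(\la)$ is $y(\mu)$ for some $\mu$ between $\beta$ and $\la$. So on that interval $u_0\le\la$ if $\beta<\la<\la_2$, and $u_0\ge\la$ if $\la_1<\la<\beta$. The numerator of $\psi$ is therefore real to the right of $\beta$ and imaginary to the left. Thus $\psi$ is real and locally in $H^1$, and it extends. Finally, $W_s(\beta)=0$ and $W_s\le0$ to the right of $\beta$, so $\psi(\beta)\le0$.
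\end{proof}

\begin{lemma}\label{simple}
Let $(x,t)\in\Omega$. Then $\beta_2\in J$, and each $\beta_i$ that lies in $J$ is a simple zero of $Q$.
\end{lemma}

\begin{proof}
We saw in Section~\ref{sec-B} that $\beta_2\in J$. By Lemma~\ref{local}, when $\la$ decreases through $\beta_2$, the value of $\Psi$ passes from $i\R_+$ to $\R_-$. When it decreases through $\beta_1$ or $\beta_3$ inside $J$, the value passes from $\R_+$ to $i\R_+$. In each case the order of the zero of $Q$ is $1$ modulo $4$.

Lemma~\ref{count} excludes order at least $5$ at $\beta_2$ and $\beta_3$. Suppose that $\beta_1\in J$ has order at least $5$, and let $c\ge\beta_2$ be the nearest zero to its left. Both $Q$ and $\Pi=(z-\beta_1)^5(z-c)$ are negative on $(c,\beta_1)$. This contradicts Proposition~\ref{key}.
\end{proof}

\begin{proposition}\label{smooth}
In $\Omega$ the $\beta_i$ are $C^\infty$ and satisfy \eqref{diag}.
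\end{proposition}

\begin{proof}
We work near a point of $\Omega$. Let $C$ be a small upper half-circle, oriented counterclockwise and centred at the value of $\beta_i$ at that point.

For $i=1,3$ define
\[
\Xi(s,x,t)=\Im\int_C\frac{S'(z;x,t)-S_0'(z,s)}{\sqrt{z-u_0(s)}}\,dz .
\]
The function $s_i=y(\beta_i)$ is continuous in $(x,t)$, and $\beta_i=u_0(s_i)$. By Lemma~\ref{odd}, $\Xi(s_i,x,t)=0$ and
\[
\p_s\Xi(s_i,x,t)=\Im\int_C\frac{u_0'(s_i)\psi(z)-1}{2(z-\beta_i)}\,dz
=\frac\pi2\big(u_0'(s_i)\psi(\beta_i)-1\big).
\]
If $u_0'(s_i)\ge0$, this is negative. If $u_0'(s_i)<0$, then $\beta_i\in J$. By \eqref{Phi} with $c=\beta_i$, the quotient $\Psi/\sqrt{z-\beta_i}$ tends to $\psi(\beta_i)-1/u_0'(s_i)$ at $\beta_i$. This is nonzero by Lemma~\ref{simple}. So $\p_s\Xi\ne0$ in both cases.

For $i=2$ define
\[
\Xi(w,x,t)=\Re\int_C\frac{\Psi(z;x,t)}{\sqrt{z-w}}\,dz .
\]
By Lemmas \ref{local} and \ref{simple}, $\Psi=i\sqrt{z-\beta_2}\,\psi_2$, where $\psi_2$ is holomorphic, real on the axis and nonzero at $\beta_2$. At $w=\beta_2$ we therefore have $\Xi=0$ and $\p_w\Xi=-\frac\pi2\psi_2(\beta_2)\ne0$.

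By Theorem~\ref{thA}(c), $\p_x\Xi$ and $\p_t\Xi$ are obtained by replacing the numerators by $p'$ and $-q'$. On $C$ these depend smoothly on $(\beta_1,\beta_2,\beta_3)$. So if the $\beta_i$ are $C^k$, then each $\Xi$ is $C^{k+1}$, and by the implicit function theorem the $\beta_i$ are $C^{k+1}$. Induction from $k=0$ gives smoothness.

Finally, $(v_ip'-q')/\sqrt{z-\beta_i}$ is holomorphic at $\beta_i$. It is real on the axis for $i=1,3$ and imaginary for $i=2$. Hence $\p_t\Xi+v_i\p_x\Xi=0$ at the solution, and \eqref{diag} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Statement (b) is Proposition~\ref{smooth}. Fix $t>0$. If $g(x,t)=0$, put $u=\beta_1$ and $s=y(u)$. The function $\psi$ of Lemma~\ref{odd} is then entire and tends to $-6t$, so it is constant. Comparison with \eqref{P} at infinity gives
\begin{equation}\label{hopf}
S=S_0(\cdot,s)-4t(z-u)^{3/2},\qquad u=u_0(s),\quad x=s+6tu_0(s).
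\end{equation}
This proves (a).

To find $\Omega$, call $s\in\R$ \emph{admissible} if \eqref{hopf} solves \eqref{P}. This means that for a.e.\ $\la$ there is a $y$ with
\begin{equation}\label{ycond}
\begin{aligned}
&u_0\le\la\text{ on }[y,s],&&\int_y^s\sqrt{\la-u_0}\,d\sigma=4t(\la-u)^{3/2},&&\text{if }\la>u,\\
&u_0\ge\la\text{ on }[s,y],&&\int_s^y\frac{d\sigma}{2\sqrt{u_0-\la}}=6t\sqrt{u-\la},&&\text{if }\la<u .
\end{aligned}
\end{equation}
In that case $E=(-\infty,u]$ and $y(u)=s$. By uniqueness, $s\mapsto s+6tu_0(s)$ is a bijection from the admissible set onto $\{x:g(x,t)=0\}$.

As $y$ moves away from $s$, the constraint on $u_0$ in \eqref{ycond} can first fail only at $f(\la)$. If it never fails, the integral diverges for a.e.\ $\la$. Put $\omega=1+6tu_0'$. Integrating the term with $u_0'$ explicitly, we see that $s$ is admissible if and only if, for all $\la\in(u_-,u_+)$,
\begin{align}
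\int_{f(\la)}^s\omega\,\sqrt{\la-u_0}\,d\sigma&\ge0\quad\text{whenever }\la>u\text{ and }f(\la)<s,\label{ad1}\\
\int_s^{f(\la)}\frac{\omega\,d\sigma}{\sqrt{u_0-\la}}&\ge0\quad\text{whenever }\la<u\text{ and }f(\la)>s.\label{ad2}
\end{align}
These conditions define a closed set. If $t\le t_c$, then $\omega\ge0$ and every $s$ is admissible.

Let $t>t_c$. The function $f'$ is negative, strictly concave and unbounded at both ends of $(u_-,u_+)$. So $\omega<0$ on a bounded interval $(\sigma_1,\sigma_2)$, and $\omega>0$ outside its closure. No $s\in(\sigma_1,\sigma_2)$ is admissible, as one sees by taking $\la$ near $u$.

For $s\ge\sigma_2$, condition \eqref{ad2} holds, and \eqref{ad1} persists when $s$ increases. If $s\ge\sigma_2+6Mt$, then $u_0(\sigma)\le u+(s-\sigma)/(6t)$ on $[s-6Mt,s]$. For $u<\la<M$, the first line of \eqref{ycond} then has a solution $y\ge s-6t(\la-u)$, so $s$ is admissible.

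For $s\le\sigma_1$, condition \eqref{ad1} holds, and \eqref{ad2} persists when $s$ decreases. It holds if $s\le\sigma_1-12Mt$. Indeed, either $f(\la)\le\sigma_1$, or the second integral in \eqref{ycond} is at least $6t\sqrt M$ at $y=f(\la)$.

The admissible set is thus $(-\infty,s_-]\cup[s_+,\infty)$, with $s_-\le\sigma_1$ and $s_+\ge\sigma_2$. Its image consists of two disjoint half-lines $(-\infty,x_-]$ and $[x_+,\infty)$. This gives the form of $\Omega$.

For (c), take $s=s_+$ and suppose that $d(\la)=0$ for some $\la<u$. By Fatou's lemma, the second equation in \eqref{ycond} holds at this $\la$ with $\le$ in place of $=$. Since $u_0(y(\la))=\la$, it gives $\int_s^{y(\la)}\omega\,(u_0-\la)^{-1/2}d\sigma\le0$. This is false, because $\omega>0$ there. So all limit points of the $\beta_i$ at $(x_+(t),t)$ are at least $u$. As $E$ is continuous in measure, $\beta_3\to u$ and $\beta_1-\beta_2\to0$.

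For $s=s_-$, a zero $\la>u$ of $d$ would give $\int_{y(\la)}^s\omega\sqrt{\la-u_0}\,d\sigma=0$, which is also false. So the limit points at $(x_-(t),t)$ are at most $u$. Hence $\beta_1\to u$ and $\beta_2-\beta_3\to0$.
\end{proof}

\section{Proof of Theorem D}\label{sec-D}

\begin{lemma}\label{spread}
We have $y(0)\ge x$ and $y(M)\le x-4Mt$.
\end{lemma}

\begin{proof}
By \eqref{rep}, for $\la>0$,
\[
W_s(\la)=(x-s)\la^{1/2}-4t\la^{3/2}-\Re\cG\big(\rho-B(\cdot,s)\big)(\la).
\]
For $s=y(0)$ we have $W_s\le0$ and $\rho\le B(\cdot,s)$ on $(0,M)$. So $x-s\le4t\la$ for all small $\la>0$. For $s=y(M)$ we have $W_s(M)=0$ and $\rho\ge B(\cdot,s)$ on $(0,M)$. So $x-s\ge4Mt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Put $\ell=y(0)-y(M)$. By Lemmas \ref{dod} and \ref{spread}, $4Mt\le\ell\le30Mt$.

Every front has type $1$. By the proof of Theorem~\ref{thB}, $g$ is at most the number of fronts that meet $[y(M),y(0)]$. Conversely, let $(a,b)$ be a front with $[a,b]\subset(y(M),y(0))$. There are $0<\la_b<\la_a<M$ with $y(\la_b)=b$ and $y(\la_a)=a$. Then $d(\la_b)=-\la_b<0$ and $d(\la_a)=M-\la_a>0$, so some $\beta_{2j}$ lies between them. Different fronts give different points. Hence
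\begin{equation}\label{gl}
|g-\ell/L|\le2,
\end{equation}
which proves the two inequalities.

By uniqueness, $g$ is $L$-periodic in $x$. Let $x_n\in[0,L]$ and $t_n\to\infty$, with solutions $S_n$, $y_n$. By Lemma~\ref{dod} and Helly's theorem, a subsequence of $y_n/t_n$ converges pointwise to a nonincreasing function $w$. Put $\bar A=A(\cdot,L)/L$ and $\bar B=B(\cdot,L)/L$. Periodicity gives $|A(\la,s)-s\bar A(\la)|\le L\bar A(\la)$, and likewise for $B$. By \eqref{Lr} and \eqref{rep}, $S_n/t_n$ tends to $\Sigma=-4z^{3/2}-\cG(w\bar B)\in\cA$, and
\[
\Re\Sigma=w\bar A,\qquad-\Im\Sigma'=w\bar B\qquad\text{a.e.\ on }\R .
\]
By Lemma~\ref{mp}(a), this linear problem determines $\Sigma$, and hence $w$ almost everywhere.

The function $w$ is continuous at $M$, because $\bar A$ is positive and continuous on $(0,\infty)$. It is also continuous at $0$. Otherwise, take $w_*$ inside the jump. Since $\bar B$ has a positive lower bound near $0$, the real part of $\Sigma-w_*S_0(\cdot,L)/L$ would contradict Lemma~\ref{mp}(b). So $w(0)$ and $w(M)$ do not depend on the sequence. By \eqref{gl}, $g(x,t)/t\to(w(0)-w(M))/L$ uniformly in $x$.
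\end{proof}

\section{Examples and the zero dispersion limit}\label{sec-ex}

On a front we have
\[
f'''\circ u_0=\frac{3(u_0'')^2-u_0'u_0'''}{(u_0')^5}.
\]
So $f'''<0$ whenever $(\log|u_0'|)''<0$ there. This holds for $\pm\sech^2x$, for $\pm e^{-x^2}$, and for the hump followed by a well $-xe^{-x^2}$. Theorem~\ref{thC} applies to each of them. It also holds for $\cos x$, where $M=2$ and $L=2\pi$. Theorem~\ref{thD} then gives $g\ge4t/\pi-2$ at every point.

Let $u_0>0$ decay rapidly and have a single critical point, at $0$. The curve $s\mapsto(B,A)$ then consists of a segment in $\{A=0\}$ and two half-lines in $\{B=B_\pm\}$. So $\Theta=0$ in the functional of Proposition~\ref{exist}. Put $\la=\eta^2$ and take $2\eta(B_+-\rho)$ as the unknown. It is constrained to lie between $0$ and $\int\eta\,(u_0-\eta^2)_+^{-1/2}d\sigma$, and \eqref{P} becomes the variational condition of the quadratic minimum problem of Lax and Levermore \cite{LL}. In this setting, Theorem~\ref{thC} says that their zero dispersion limit never develops a second phase.

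For periodic data and for data with several humps, our theorems concern the solution of the Whitham equations selected by \eqref{P}. We do not prove here that it describes the limit of \eqref{kdv} as $\varepsilon\to0$. Two hypotheses also deserve comment. Analyticity, which is not assumed in \cite{T1,T2,G}, is needed for Lemma~\ref{local}. The condition $u_0\ge u_-$ to the right of a front enters only in case (3) of the proof of Proposition~\ref{key}, and we do not know whether Theorem~\ref{thB} holds without it.

\end{document}
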